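# Predicting which equilibrium learning selects in a potential game takes exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panageas and Piliouras proposed predicting play in a potential game by running replicator dynamics from a random start and weighting each equilibrium by the volume of its region of attraction. They asked for a theory of approximating this prediction. We prove that the problem is EXP-hard, even in two-action network coordination games where one equilibrium attracts almost every start. Unconditionally, therefore, no deterministic polynomial-time algorithm solves it. In linear congestion games, no such algorithm approximates the average price of anarchy better than the worst-case bound 5/2 does. For two-action games without ties we give a matching randomized exponential-time algorithm, and show that the worst-case convergence time from a random start is doubly exponential.

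## 1. Introduction

### Setting

Each of $N$ players has actions $0,1$ and plays $1$ with probability $x_i$. The game has potential
$$\Phi(x)=\sum_i b_ix_i+\sum_{i<j}W_{ij}x_ix_j,$$
where $W$ is symmetric with zero diagonal. Put $\|\Phi\|=\sum_i|b_i|+\sum_{i,j}|W_{ij}|$. The *field* $f_i=\partial_i\Phi$ is the payoff advantage of action 1. Replicator dynamics is $\dot x_i=x_i(1-x_i)f_i(x)$. In the *logits* $z_i=\ln\frac{x_i}{1-x_i}$ it reads
$$\dot z=b+Wx,\qquad x_i=\sigma(z_i)=1/(1+e^{-z_i}).\tag{1}$$
The game is *tie-free* if no field vanishes at a pure profile.

Every such $\Phi$ arises in both classes studied by Panageas and Piliouras [PP].

* **Network coordination games** (a common payoff on each edge). Assign each monomial to an edge containing its variables.
* **Linear congestion games.** For each $i<j$, create a resource of cost $|W_{ij}|\cdot\text{load}$. Put it in action 1 of $i$, and in action 1 of $j$ if $W_{ij}<0$, or action 0 of $j$ otherwise. Correct the constant parts of the fields with private resources. Every profile then has total cost $O(\|\Phi\|)$.

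The *average price of anarchy* (APoA) of a congestion game is the expected total cost of the limit from a uniformly random mixed profile, divided by the optimal total cost.

### Previous results

The literature is cited from memory.

**Computing the prediction.** [PP] prove that every trajectory converges in these two classes, almost always to a Nash equilibrium. They analyse regions of attraction in $2\times2$ games and give a prediction oracle for stars. Zhang and Hofbauer (2015) and Sakos et al. (ICLR 2024) obtain further results for $2\times2$ games. Hakim, Milionis, Papadimitriou and Piliouras (2024) compute limits of a noisy variant, for games in normal form and priors on pure profiles.

**Hardness.** Finding some pure equilibrium is PLS-complete (Fabrikant–Papadimitriou–Talwar 2004; Cai–Daskalakis 2011). Predicting the outcome of local search is PSPACE-complete (Papadimitriou–Schäffer–Yannakakis 1990). Continuous symmetric Hopfield networks simulate polynomial space from a prescribed start (Šíma–Orponen 2003). Replicator dynamics is Turing complete from a prescribed start in general games, which need not have a potential (Andrade–Frongillo–Piliouras 2023).

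**Convergence time.** Anagnostides, Panageas, Patris and Sandholm (2026) prove exponential lower bounds for follow-the-regularized-leader in potential games, and doubly exponential ones for fictitious play.

I know of no earlier hardness result beyond PSPACE for learning in potential games, and none for the volumes of [PP].

### New results

**Theorem 1.** Let $\mathcal L\in\mathrm{EXP}$. From a word $w$ one can compute in polynomial time a tie-free two-action network coordination game (or linear congestion game), together with two strict pure equilibria $s^+,s^-$, with the following property. The region of attraction of $s^+$ if $w\in\mathcal L$, and of $s^-$ otherwise, has volume at least $1-2^{-|w|}$ and contains $(\frac12,\dots,\frac12)$.

Consequently, estimating the volume of a region of attraction to within $0.49$ requires deterministic time $2^{\Omega(N)}$ on $N$-player games with $O(N)$-bit payoffs.

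In particular, the star oracle of [PP] has no polynomial-time extension to general networks. Unless PSPACE = EXP, it has no polynomial-space extension either.

**Theorem 2.** For every fixed $\varepsilon>0$, it is EXP-hard to distinguish linear congestion games with $\mathrm{APoA}\le1+\varepsilon$ from those with $\mathrm{APoA}\ge\frac52-\varepsilon$.

This gap is optimal. Mixed equilibria of these games cost at most $\frac52$ times the optimum (Christodoulou–Koutsoupias 2005), so $1\le \mathrm{APoA}\le\frac52$ always holds.

**Theorem 3.** Consider tie-free games (1) with integer coefficients and a uniformly random start.

(a) There are games with $O(N)$-bit coefficients in which, with probability $1-2^{-\Omega(N)}$, the trajectory stays at sup-distance at least $\frac12$ from its limit from time $1$ until time $2^{2^{\Omega(N)}}$.

(b) Let $B=\max(10,N,\|\Phi\|)$ and $T=B^{C2^N}$, for a suitable absolute constant $C$. In every game, with probability at least $1-1/T$, there is a strict pure equilibrium $s$ with $\|x(t)-s\|_\infty\le e^{-(t-T)/2}$ for all $t\ge T$.

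(c) A randomized algorithm samples the limit, with total variation error at most $1/T$, in time $(2^NB)^{O(1)}$.

### The idea

Logits are unbounded, so players who look frozen can store exponentially many digits in the differences between their logits. We build a clock with exponentially many phases, each much longer than all earlier ones together. The clock repeatedly switches triangles of players on and off. Each triangle then acts as a rectifier $y\mapsto\max(y,0)$ with doubly exponential gain. This gain overwhelms the backward influence forced by the symmetry of $W$, so a ring of triangles can run a Turing machine.

## 2. Turing machines as a rectified recurrence

In Sections 2–5, the norm of a matrix is the sum of the absolute values of its entries. Fix a one-tape Turing machine with alphabet $\{0,1\}$, blank symbol 0, and absorbing accept and reject states.

**Lemma 1.** There is a constant $d$ such that, for each input $w$, one can compute in polynomial time an integer $d\times d$ matrix $A_0$ with $\|A_0\|=2^{O(|w|)}$ and two coordinates acc, rej for which $F(y)=(A_0y)_+$ satisfies:

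1. $F(\mathbf e_1+\zeta)=(1+\zeta_1)F(\mathbf e_1)$ whenever $\|\zeta\|_\infty\le1/\|A_0\|$.
2. If the machine halts within $t$ steps and $q\ge3t+3$, then $F^q(\mathbf e_1)_{\rm acc}-F^q(\mathbf e_1)_{\rm rej}$ is a positive integer if it accepts and a negative integer if it rejects.

*Proof.* We follow Siegelmann and Sontag (1995). Encode each half-tape $b_1b_2\dots$, read outward from the head, by $v=\sum_j2b_j3^{-j}$. Its first bit is $(3v-1)_+-(3v-2)_+$. Popping a bit $b$ gives $3v-2b$, and pushing it gives $(v+2b)/3$. A configuration consists of the two codes, the state indicators, and a coordinate equal to 1, which makes affine maps linear.

A *case* $\kappa$ specifies the state and the two first bits. In case $\kappa$, any given coordinate of the next configuration is an affine function $g_\kappa$ of the current one. This function is always at most 3, and it is nonnegative when $\kappa$ applies. Let $m_\kappa$ count the entries of $\kappa$ that disagree with the current configuration. It is affine in the state indicators and first bits. The new coordinate equals $\sum_\kappa(g_\kappa-3m_\kappa)_+$.

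One machine step is thus a composition of three maps $y\mapsto(My)_+$ with fixed rational matrices. The first copies the configuration and computes the terms giving the first bits. The second computes the summands, and the third adds them. Place these maps in a block-cyclic matrix. Add coordinates acc and rej that accumulate the indicators of the two halting states. Clear denominators, which only rescales the iterates.

Finally, add new coordinates 1 and 2. Row 1 is zero and row 2 is $\mathbf e_1^\top$. In the remaining rows, column 1 is $-1$ and column 2 holds the initial configuration, scaled to be integral. Then $F(\mathbf e_1+\zeta)=(1+\zeta_1)\mathbf e_2$ for the stated $\zeta$, and $F(\mathbf e_2)$ starts the simulation. ∎

## 3. A clock

The clock has levels $0,\dots,k$. Level 0 has one player, and every other level has six. Write $c_{j,r}$ for the probability of player $r$ of level $j$.

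A *run* of level 0 flips its player. A run of level $j\ge1$ flips its six players in order, and performs a run of level $j-1$ immediately after the first, third and fifth flips.

A run of level $k$ from the all-zero profile gives a path $S^0,\dots,S^L$, with $L=4\cdot3^k-3$, ending at the all-one profile. Let $i_p$ be the player flipped on entering $S^p$. Any three consecutive flips are by distinct players.

**Lemma 2.** There is a quadratic potential $\Psi$ with integer coefficients and $\|\Psi\|=O(10^k)$ such that, at $S^p$:

* flipping $i_{p+1}$ changes $\Psi$ by $+1$ (if $p<L$);
* flipping $i_p$ changes it by $-1$ (if $p>0$);
* every other flip decreases it by at least $1000$.

The recursion adapts the long Max-Cut improvement paths of Monien–Tscheuschner and Michel–Scott. We need the additional control on the size of each gain.

*Proof.* Put $s_{j,r}=2c_{j,r}-1$, $u_k=1$, $v_k=-1$, and
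$$u_{j-1}=s_{j,1}-s_{j,3}+s_{j,5},\qquad v_{j-1}=s_{j,2}-s_{j,4}+s_{j,6}.$$
The *word* of level $j\ge1$ is $(u_j,s_{j,1},\dots,s_{j,6},v_j)$, with edges $0,\dots,6$ between consecutive entries. The word of level 0 is $(u_0,s_{0,1},v_0)$, with edges $0,1$.

Give edge $r$ of level $j$ a weight $\omega_{j,r}$. The first weight is $\alpha_j=10^{j+3}$, and the last is denoted $\beta_j$. Set $\beta_0=999$ and, for $j\geq1$,
$$\omega_{j,r}=\omega_{j,r-1}-\alpha_{j-1}-1\quad(r\text{ odd}),\qquad \omega_{j,r}=\omega_{j,r-1}+\beta_{j-1}-1\quad(r\text{ even}).$$
By induction, $6\alpha_{j-1}\le\omega_{j,r}\le\alpha_j$. Let $\Psi$ be half the sum, over all edges, of the weight times the product of the two entries, with the constant term dropped. A sign change across an edge costs exactly its weight.

Call a pure profile *legal* if every word has entries $\pm1$ and at most one sign change, called its *front*. The profile $S^0$ is legal. In a legal profile, level $k$ has a front, and level $j-1$ has one exactly when level $j$ has one at an odd edge.

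A flip not adjacent to a front creates two sign changes. It loses at least $12\alpha_{j-1}-\alpha_{j-1}$ at level $j\ge1$, and $1999$ at level 0. Moving the front of level 0 forward gains 1, and moving it backward gains $-1$. The remaining flips move a front of level $j\ge1$ across its player $r$:

| Move | Effect on level $j-1$ | Gain |
|---|---|---|
| forward, $r$ odd | creates a front at the first edge | $1$ |
| backward, $r$ even | creates a front at the last edge | $-1$ |
| forward, $r$ even | negates $v_{j-1}$ | $1$ if its front is at the last edge; otherwise $1-2\beta_{j-1}$ |
| backward, $r$ odd | negates $u_{j-1}$ | $-1$ if its front is at the first edge; otherwise $-1-2\alpha_{j-1}$ |

Consider the lowest front. If it is not at its last edge, the unique improving flip advances it. Otherwise the unique improving flip removes it and advances the front one level up, unless it is the top front and the path has ended. These moves preserve legality and trace out the run.

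Symmetrically, exactly one flip has gain $-1$, except at $S^0$, where there is none. It must be the flip that undoes the previous move. All other gains are at most $-1000$. ∎

## 4. The game

Let the machine decide $\mathcal L$. Choose $n\ge|w|$, polynomial in $|w|$, such that the machine halts within $2^n$ steps and $\|A_0\|\le2^n$. Throughout, $n$ is sufficiently large. Set
$$k=3n,\quad m=2n,\quad g=200d,\quad \gamma=\frac2{200\cdot2^n+1},\quad A=\gamma A_0,\quad B=2^{11n},\quad H=B^{c_0},$$
where $c_0\ge4$ is an integer constant fixed below. Note that $\gamma,\|A\|\le1/100$.

There are four groups of players.

* **Clock.** These are the $N_c=6k+1$ players of Section 3. Write $c_{\rm start}=c_{k,1}$ and $c_{\rm stop}=c_{k,6}$. These two players flip only once, first and last respectively.
* **Triangles.** For each *layer* $\ell\in\mathbb Z_4$ and each $r\in\{1,\dots,d\}$ there are three players, with probabilities $x_{\ell r}\in[0,1]^3$. Put $a=(2,-1,-1)$, $\xi_{\ell r}=\langle a,x_{\ell r}\rangle$ and $\xi_\ell=(\xi_{\ell r})_r$.
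* **Outputs.** Two players have probabilities $x_+,x_-$.
* **Helpers.** There are $K=80N_c$ helpers, and $Y$ is the sum of their probabilities.

Give layers $0,1,2,3$ the codes $(1,0),(1,1),(0,1),(0,0)$. Let $D_\ell$ be the $\ell_1$-distance from $(c_{m,1},c_{m,3})$ to the code of layer $\ell$. This is an affine function on the unit square. Put
$$h_\ell=-1+8(c_{1,2}-c_{1,3})-8D_\ell .$$
The potential is
$$\begin{aligned}
\Phi={}&g\Psi(c)+\sum_i c_i+\sum_{\ell,r}\Big(h_\ell\sum_{i=1}^3x_{\ell r,i}-2\sum_{i<j}x_{\ell r,i}x_{\ell r,j}\Big)\\
&+\sum_\ell\xi_{\ell+1}^\top A\,\xi_\ell+\gamma(1-c_{\rm start})\,\xi_{0,1}\\
&+(2c_{\rm stop}-1)(x_++x_-)-2x_+x_-+\gamma(x_+-x_-)(\xi_{1,\rm acc}-\xi_{1,\rm rej})\\
&-Y\Big(1+H\sum_ic_i\Big).
\end{aligned}\tag{2}$$

There are $N=\Theta(n)$ players. Multiplying by the odd integer $2/\gamma$ only rescales time. It makes all quadratic coefficients even integers and all linear coefficients odd integers, each with $O(n)$ bits. So the game is tie-free. The number $B$ bounds $N$, $L+1$, $2/\gamma$, and the norm of the first three lines of (2).

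In the profiles $s^\pm$, the clock is at $S^L$, triangles and helpers play 0, and $(x_+,x_-)$ is $(1,0)$ or $(0,1)$ respectively. At both profiles, the clock fields are at least $g/2$, the triangle and helper fields are negative, and the output fields are $1-2x_\mp$. So both are strict equilibria.

Call a start *good* if
$$|z_i(0)|\le2n\ \text{ for all }i,\qquad Y(0)\ge K/4,\qquad \sum_i\ln\frac1{1-c_i(0)}\le4N_c .$$
The centre of the cube is good. A uniform start violates these conditions with probabilities at most $2Ne^{-2n}$, $e^{-K/8}$ and $2^{N_c}e^{-2N_c}$. The second bound is Hoeffding's inequality. The third is Markov's inequality, using $\mathbb E(1-c_i)^{-1/2}=2$. Hence good starts have volume at least $1-2^{-n}$.

## 5. Proof of Theorem 1

Fix a good start.

**Error convention.** The symbol $\mathcal E$ denotes a scalar or vector of size at most $B^{O(1)}$, with exponent independent of $c_0$. A sum of $B$ such terms is again $\mathcal E$. The proof makes only a fixed number of such enlargements, so we can choose $c_0$ with every $\mathcal E$ at most $H/B^4$. Constants in $O(\cdot)$ may depend on the machine.

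### 5.1 The clock follows its path

**Lemma 3.** There are times $0=t_0<t_1<\dots<t_L<t_{L+1}=\infty$ with the following properties. Call $[t_p,t_{p+1})$ *phase $p$*, and put $\bar c(t)=S^p$ on it.

(a) $t_1\ge H/B$ and $t_{p+1}-t_p\ge250\,t_p$.

(b) $\int_0^\infty\|c-\bar c\|_1\,dt=\mathcal E$, and $c(t)\to S^L$.

(c) The logit of $c_{\rm stop}$ is negative on $[1/B,t_L)$, and at most $-2$ on $[1/B,t_L-1/50]$.

*Proof.* We first show that the helpers reset the clock. While $Y\ge1$, each clock logit satisfies $\dot z_i\le B-HY\le-HY/2$. Since $\frac d{dt}\ln\frac1{1-c_i}=c_i\dot z_i$, we get $\int HY\sum_ic_i\le8N_c$ over this period. Also $\dot Y\ge-K-HY\sum_ic_i$. Therefore
$$Y(t)\ge K/4-Kt-8N_c\ge2N_c\qquad(t\le1/8),$$
so the condition $Y\geq1$ does persist until time $1/8$. It follows that
$$z_i(t)\le2n+Bt-H\min(t,1/8).$$
Thus all clock logits are at most $-2$ on $[1/B,B]$, and at most $-H/10$ at time $B$. Helper logits always fall at speed at least 1, so $HY\le1$ for $t\ge B$.

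Call a clock player *deep* if $|z_i|\ge B$. Suppose $t\ge B$ and all clock players other than $i$ are deep, on the sides given by $S^p$. Then
$$|\dot z_i-g\,\partial_i\Psi(S^p)|\le96d+3\le g/2.\tag{3}$$
Here $96d$ bounds the effect of the triangles and outputs. The helpers, the term $\sum c_i$, and the rounding of the clock each contribute at most 1.

We show inductively that, from time $B$ on, the trajectory passes through *stretches* $p=0,\dots,L$ in which every clock player is deep on the side given by $S^p$. By Lemma 2 and (3), during stretch $p$:

* the logit of $i_{p+1}$ approaches zero at a speed in $[g/2,3g/2]$;
* the logit of $i_p$ recedes from zero at speed at least $g/2$;
* all other clock logits recede at speed at least $999g$.

For $p<L$, the stretch ends when $|z_{i_{p+1}}|=B$. Let $\tau_p$ be its length. If $\tau_p\ge B^3$, all other clock logits then have size at least $B^3$. By (3), player $i_{p+1}$ crosses $[-B,B]$ at speed at least $g/2\ge100$, in time at most $B$. Meanwhile the others move by at most $2B^2$ and stay deep. Let $t_{p+1}$ be the time at which $i_{p+1}$ passes zero. Stretch $p+1$ begins when its crossing ends.

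We have $\tau_0\ge(H/10-B)/(3g/2)\ge H/B\ge B^3$. For $1\le p<L$, player $i_{p+1}$ differs from the two preceding movers, so it receded at speed at least $999g$ during stretch $p-1$. Hence
$$\tau_p\ge\frac{999g\,\tau_{p-1}-2B^2}{3g/2}\ge500\,\tau_{p-1}.$$
This completes the induction. It also gives $t_p\le B+\sum_{j<p}(\tau_j+B)\le2\tau_{p-1}$, which proves (a). Part (c) follows from the reset and the speed of the last crossing.

Within a stretch, each clock logit is monotone with speed at least 1, and $|c_i-\bar c_i|\le e^{-|z_i|}$. So each player contributes at most 1 per stretch to the integral in (b). The time outside stretches is at most $(L+1)B$. In the last stretch all logits recede forever. This proves (b). ∎

### 5.2 The schedule

A *pulse* is a phase with $\bar c_{1,2}=1$ and $\bar c_{1,3}=0$. Runs of level 1 alternately flip its players up and down, and each upward run contains exactly one pulse. The pulse ends with the flip of $c_{1,3}$.

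The players $c_{m,1}$ and $c_{m,3}$ flip alternately, $T=2\cdot3^n$ times in all. These flips begin *epochs* $q=0,\dots,T-1$, and the last epoch ends at $t_L$. In epoch $q$ the two players display the code of layer $q\bmod4$, which we call *active*. Layer 1 is active in the last epoch.

No pulse precedes epoch 0. Each epoch contains a full run of level $m-1$, and therefore at least
$$M=(3^{m-2}-1)/2$$
pulses. A pulse and the phase after it lie in the same epoch. During these two phases, call the players of the active layer *busy*.

**Lemma 4.**

(a) For each triangle player, $\int x\,dt=\mathcal E$ over all times at which it is not busy. Moreover, $x\to0$.

(b) Each busy phase of a player contains a *switching time* at which its logit is $\mathcal E$. Up to $L^1$ error $\mathcal E$ on that phase, $x$ is a step function with its jump at that time. The jump is from 0 to 1 in a pulse, and from 1 to 0 in the next phase.

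(c) $\int_0^{t_L}(x_++x_-)\,dt=\mathcal E$, and $z_\pm(t_L)<0$.

*Proof.* Fix a triangle or output player and a phase $p$. Let $\tilde f$ be its field with $c$ replaced by $\bar c$, and put $\tilde z(t)=z(t_p)+\int_{t_p}^t\tilde f$. By Lemma 3(b), $|z-\tilde z|\le E$ for some $E=\mathcal E$.

The terms involving $A$ or $\gamma$ contribute at most $1/2$ to the field. So, whatever the other players do, a triangle player has $\tilde f\ge1/2$ during a pulse in which its layer is active, and $\tilde f\le-1/2$ in every other phase. An output player has $\tilde f\le-1/2$ when $p<L$. In all these cases,
$$\int_{\text{phase }p}|x-\mathbf 1_{\tilde z>0}|\,dt\le\int\min(1,e^{E-|\tilde z|})\,dt\le4E+4.$$

The fields of these players have size at most 30. For $p\ge1$ we therefore have $|z(t_p)|\le31t_p$, while $\tilde z$ travels at least $125t_p$ during the phase. In phase 0 it starts at most at $2n$ and falls by at least $t_1/2$. Hence both $z$ and $\tilde z$ end every finite phase with the sign of $\tilde f$.

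It follows that $\tilde z$ crosses zero exactly once in a busy phase. In all other phases under consideration it is negative, except for at most $4n$ time units in phase 0. Summing over the at most $B$ phases gives the integral bounds. In phase $L$, the triangle logits tend to $-\infty$. ∎

These errors are only singly exponential, although the phases become doubly exponentially long.

### 5.3 A triangle is a rectifying amplifier

Let $Z_{\ell r}$ be the vector of a triangle's three logits modulo $(1,1,1)$, with norm $\max-\min$. Write $Z=Z^++Z^-$, where
$$Z_i^+=\max(Z_i-\operatorname{median}Z,\,0),\qquad Z_i^-=\min(Z_i-\operatorname{median}Z,\,0).$$
Both maps are Lipschitz and positively homogeneous. For $\alpha,\beta>0$, the map $Z\mapsto\alpha Z^++\beta Z^-$ preserves the order of the logits, multiplies the upper gap by $\alpha$, and multiplies the lower gap by $\beta$.

Modulo $(1,1,1)$, the drive $h_\ell$ cancels exactly:
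$$\dot Z_{\ell r}=2x_{\ell r}+\big[(A\xi_{\ell-1}+A^\top\xi_{\ell+1})_r+\epsilon_{\ell r}\big]a.\tag{4}$$
Here $\epsilon_{0,1}=\gamma(1-c_{\rm start})$, $\epsilon_{1,\rm acc}=-\epsilon_{1,\rm rej}=\gamma(x_+-x_-)$, and the other $\epsilon_{\ell r}$ vanish. By Lemmas 3 and 4, $\int_{t_1}^{t_L}|\epsilon_{\ell r}|=\mathcal E$.

**Lemma 5.** A pulse and the following phase together transform an active triangle by
$$Z\mapsto\Pi(Z)+\mathcal E,\qquad \Pi(Z)=\mu Z^++\nu Z^-,\qquad \mu=\tfrac{21}5,\quad\nu=\tfrac{25}9 .$$

*Proof.* The neighbouring layers are not busy, so their total influence is $\mathcal E$.

In the pulse, the rounded drive is $h_\ell=7$. Order the three players by switching time, and let $\delta_1,\delta_2$ be the intervals between consecutive switches. Up to $L^1$ error $\mathcal E$, their velocities are successively
$$(7,7,7),\quad(7,5,5),\quad(5,5,3),\quad(3,3,3).$$
Each logit is $\mathcal E$ at its switching time. So, up to $\mathcal E$, the upper and lower gaps start at $(5\delta_1,3\delta_2)$ and end at $(7\delta_1,5\delta_2)$. By Lipschitz continuity, the pulse acts as $\frac75Z^++\frac53Z^-+\mathcal E$.

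In the next phase, the rounded drive is $-1$. List the players in reverse order of switching. Their velocities are successively
$$(-5,-5,-5),\quad(-3,-3,-5),\quad(-1,-3,-3),\quad(-1,-1,-1).$$
The same calculation gives $3Z^++\frac53Z^-+\mathcal E$. Composing the two maps proves the lemma. ∎

### 5.4 The ring runs the recurrence

Put $\theta=(2/3)^M$. Since $M=\Theta(9^n)$ and $T\ln B=O(n3^n)$,
$$\theta\le B^{-2T}.\tag{5}$$

Suppose epoch $q$ has $J\ge M$ pulses and active layer $\ell$. Put $G_q=\mu^J$. Both $1/G_q$ and $(\nu/\mu)^J$ are at most $\theta$.

Let $Z_r$ and $Z_r'$ be the states of active triangle $r$ at the beginning and end of the epoch. Outside the busy phases it changes by $\mathcal E$. The iterate $\Pi^j(Z)=\mu^jZ^++\nu^jZ^-$ is $O(\mu^j)$-Lipschitz. Summing the propagated errors of Lemma 5 as a geometric series gives
$$Z_r'=\mu^JZ_r^++\nu^JZ_r^-+G_q\mathcal E.\tag{6}$$

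Let $I=\int_{\text{epoch }q}\xi_\ell\,dt$ and $\pi(Z)=\frac12\langle a,Z^+\rangle$. Note that
$$|\pi(Z)|\le\|Z\|,\qquad \pi(ya)=3y_+\quad(y\in\mathbb R).$$
Integrating (4) for the active layer and using (6), we obtain
$$I_r=\tfrac12\langle a,Z_r'-Z_r\rangle+\mathcal E=G_q\big[\pi(Z_r)+O(\theta\|Z_r\|)+\mathcal E\big].\tag{7}$$
Integrating (4) for layers $\ell+1$, $\ell-1$ and $\ell+2$ shows that their $r$-th triangles change by, respectively,
$$(AI)_r\,a+\mathcal E,\qquad(A^\top I)_r\,a+\mathcal E,\qquad\mathcal E.\tag{8}$$

Define scales and normalized signals by
$$\lambda_0=\gamma t_1\ge H/B^2,\qquad\lambda_{q+1}=G_q\lambda_q,\qquad y^q=I/\lambda_{q+1}.$$
By (4), at the start of epoch 0 we have $Z_{0,1}=\lambda_0a+\mathcal E$, and every other triangle is $\mathcal E$.

We claim that, at the start of epoch $q$, active triangles have norm at most $4\lambda_q$ and all triangles have norm at most $5\lambda_q$. This holds for $q=0$. If it holds for $q$, then (6) and (7) give $\|Z_r'\|,|I_r|\le5\lambda_{q+1}$. By (8), the triangles of the other layers end the epoch with norm at most $5\lambda_q+0.15\lambda_{q+1}+\mathcal E\le\lambda_{q+1}$. This proves the claim.

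The old content of layer $\ell+1$ is therefore $O(\theta\lambda_{q+1})$. By (8), that layer begins the next epoch with
$$Z_{\ell+1,r}/\lambda_{q+1}=(Ay^q)_r\,a+O(\theta).$$
Apply (7) to that epoch, noting that $\mathcal E/\lambda_{q+1}=O(\theta)$. We obtain the key recurrence
$$\boxed{\,y^{q+1}=3(Ay^q)_++O(\theta)=3\gamma F(y^q)+O(\theta).\,}$$

Applying (7) to epoch 0 gives $y^0=3(\mathbf e_1+\zeta)$ with $\|\zeta\|_\infty\le1/B$. The map $3\gamma F$ is $0.03$-Lipschitz in the sup norm, so the errors in the recurrence sum to $O(\theta)$. By Lemma 1(1),
$$y^{T-1}=3(1+\zeta_1)(3\gamma)^{T-1}F^{T-1}(\mathbf e_1)+O(\theta).$$
Since $T-1\ge3\cdot2^n+3$, Lemma 1(2) and (5) show that $y^{T-1}_{\rm acc}-y^{T-1}_{\rm rej}$ has size at least $\gamma^{T-1}$. It is positive exactly when the machine accepts.

### 5.5 Reading the answer

The difference $\Delta=z_+-z_-$ satisfies
$$\dot\Delta=2(x_+-x_-)+2\gamma(\xi_{1,\rm acc}-\xi_{1,\rm rej}).$$
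Integrate up to $t_L$ and use Lemma 4. The epochs before the last contribute $O(\lambda_{T-1})=O(\theta\lambda_T)$, so
$$\Delta(t_L)=\lambda_T\big[2\gamma(y^{T-1}_{\rm acc}-y^{T-1}_{\rm rej})+O(\theta)\big].$$
Since $\lambda_T\ge1/\theta$, inequality (5) gives $|\Delta(t_L)|\ge B^T$, with the sign of the answer.

Suppose the machine accepts; the other case is symmetric. After $t_L$ we have $\dot z_\pm=1-2x_\mp$, up to total $L^1$ error $\mathcal E$. While $\Delta$ is positive, $x_+\ge x_-$. Hence $\Delta\ge B^T/2$ forever.

Whenever $z_-\ge-B^T/4$, we therefore have $z_+\ge B^T/4$, so $1-2x_+<0$. Lemma 4(c) gives $z_-(t_L)<-B^T$. It follows that
$$z_-(t)\le-B^T/4+\mathcal E\qquad(t\ge t_L).\tag{9}$$
Thus $z_+\to\infty$, and then $z_-\to-\infty$. The trajectory converges to $s^+$.

For the time lower bound, use the time hierarchy theorem to choose $\mathcal L$ decidable in time $2^{O(|w|)}$ but not in time $O(2^{|w|})$. Then $N=O(|w|)$, which proves Theorem 1. ∎

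**Proof of Theorem 3(a).** We have $c_{\rm stop}<\frac12$ on $[1/B,t_L)$, whereas its limit is 1. Moreover, $t_L\ge250^{L-1}=2^{2^{\Omega(N)}}$. Clearing denominators divides times by at most $B$. ∎

## 6. Proof of Theorem 2

We first show that the output can control a much heavier game.

**Lemma 6.** Add a continuous term $\phi(t)\ge0$ to $\dot z_+$. Suppose that the start is good, $z_+(0)\le-5$, and $\int_0^t\phi\le1$ whenever $x_+\le\frac14$ throughout $[0,t]$. Then $x_+\to1$ if the machine accepts, and $x_+\le\frac14$ forever if it rejects.

*Proof.* Lemma 3 does not depend on how the outputs behave. Without $\phi$, the field of $x_+$ is at most 2, and it is negative when the logit of $c_{\rm stop}$ is at most $-2$. By Lemma 3(c), before $t_L$ we have $z_+\le-5+1+1=-3$ for as long as $x_+\le\frac14$. So $x_+$ cannot reach $\frac14$ by time $t_L$. Up to that time, $\phi$ is just another error of integral $\mathcal E$, and Section 5 applies.

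If the machine accepts, then after $t_L$ the term $\phi$ only adds to $\dot z_+$ and $\dot\Delta$, so the argument of Section 5.5 is unchanged. If it rejects, the symmetric version of (9) bounds $z_+$ for as long as $x_+\le\frac14$. Hence $x_+$ never reaches $\frac14$. ∎

Now take the three-player example of Christodoulou and Koutsoupias. For $j\in\mathbb Z_3$ there are resources $U_j,V_j$, each of cost $Q\cdot\text{load}$. Player $j$ chooses between the *efficient* strategy $\{U_j,V_j\}$, played with probability $\chi_j$, and the *inefficient* strategy $\{U_{j-1},U_{j+1},V_{j+1}\}$.

These strategies cost $Q(5-2\chi_{j-1}-\chi_{j+1})$ and $Q(5+\chi_{j+1})$ respectively. The all-efficient profile costs $6Q$ and is optimal. The all-inefficient profile costs $15Q$.

Fix a small rational $\delta>0$ and put $Q=\|\Phi\|/\delta$. As in Section 1, add resources realizing the potential
$$\Phi+\delta Q(2x_+-1)(\chi_1+\chi_2+\chi_3).$$
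These resources cost $O(\delta Q)$ at every profile, so the optimum is $(6+O(\delta))Q$. The logit of $\chi_j$ has derivative
$$Q\big[2\chi_{j-1}+2\chi_{j+1}+\delta(2x_+-1)\big],\tag{10}$$
and $\dot z_+$ receives the extra term $\phi=2\delta Q\sum_j\chi_j$.

Replace each inefficient strategy, and action 0 of the output $x_+$, by $K'$ copies. Zero-cost private resources make the copies distinct. The aggregate probabilities obey the same equations as before.

Under the uniform prior, each of $\chi_1,\chi_2,\chi_3,x_+$ starts above $\delta/1000$ with probability $(1-\delta/1000)^{K'}$. Choose the constant $K'$ to make this at most $\delta$. Also, $\Pr[z_+(0)<-2n]\le K'e^{-2n}$. So with probability $1-O(\delta)$ the start is good and all four probabilities are at most $\delta/1000$.

On this event, as long as $x_+\le\frac14$, the $\chi_j$ decrease and (10) is at most $-\delta Q/4$. Thus $\chi_j(t)\le\frac\delta{500}e^{-\delta Qt/4}$ and $\int_0^t\phi\le1$, so Lemma 6 applies.

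* If the machine rejects, all $\chi_j\to0$, and the limit costs at least $15Q$.
* If it accepts, (10) is eventually at least $\delta Q/2$. All $\chi_j\to1$, and the limit costs $(6+O(\delta))Q$.

On the exceptional event, the limit exists by [PP, Theorem 3.1] and costs $O(Q)$. Hence the APoA is at most $1+O(\delta)$ if the machine accepts, and at least $\frac52-O(\delta)$ if it rejects. ∎

## 7. Matching upper bounds: Theorem 3(b) and (c)

The game is now any tie-free integer game, and $B,T$ are as in Theorem 3(b). Put
$$\rho=\frac1{20B^2},\qquad\eta=B^{-16},\qquad R=\ln(4NT),\qquad\tau=B^{C_1}\ln T.$$
We choose the absolute constant $C_1$ first and $C$ afterwards. With probability at least $1-1/(2T)$ we have $\|z(0)\|_\infty\le R$. In that case $\|z(t)\|_\infty\le T^2$ for $t\le T+1$.

### Step 1: each vertex is visited at most once

For a pure profile $s$, let $U_s$ and $U_s'$ be the closed sup-norm neighbourhoods of radii $1/(2B)$ and $\rho$. A *visit* to $s$ lasts from the first time in $U_s'$ until the next exit from $U_s$.

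On $U_s$, each field has constant sign and size at least $1/2$, so $\dot\Phi\ge\frac12\|\dot x\|_1$. A completed visit raises $\Phi$ by at least $\frac12(\frac1{2B}-\rho)>2B\rho$. This exceeds the oscillation of $\Phi$ on $U_s'$, so the trajectory never returns to $U_s'$.

If $s$ is an equilibrium, then after the trajectory enters $U_s$, all logits recede from zero at speed at least $1/2$ forever. Otherwise some logit approaches zero at that speed, so a visit beginning at time $t$ lasts at most $2(R+Bt)$. Such a visit multiplies $t+R$ by at most $3B$.

Call a time *mixed* if some $x_i\in[\rho,1-\rho]$. Every time outside the visits is mixed.

### Step 2: trajectories rarely linger near mixed points

We make two classical facts quantitative: mixed points are unstable (Kleinberg–Piliouras–Tardos), and the logit flow preserves volume (Eshel–Akin; Hofbauer).

Call $z\in[-T^2,T^2]^N$ *sticky* if both of the following hold:

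* two players with $W_{ij}\neq0$ have probabilities in $[\rho/2,1-\rho/2]$;
* the trajectory of $x=\sigma(z)$ stays within sup-distance $2\eta$ of its start for time $\tau-1$.

Divide $[0,1]^N$ into cells of side $\eta$. Fix a cell containing the image of a sticky point, and let $\bar x$ be its centre. Put
$$D=\operatorname{diag}\big(\bar x_i(1-\bar x_i)\big),\qquad S=D^{1/2}WD^{1/2}.$$
We have $D_{ii}\ge\eta/4$. The symmetric matrix $S$ has zero diagonal and an entry of size at least $\rho/8$. Its top eigenvalue $\lambda$ is therefore at least $\rho/8$. Let $v$ be a corresponding eigenvector.

Take two sticky points $z,z'$ over this cell, and put $u(t)=D^{1/2}(z(t)-z'(t))$. By the mean value theorem, for $t\le\tau-1$,
$$\dot u=(S+P(t))u,\qquad\|P(t)\|_{\rm op}\le3B\sqrt\eta\le\lambda/(4N).$$
Choose $\kappa\in[\lambda/2,\lambda]$ at distance at least $\lambda/(4N)$ from every eigenvalue of $S$. Split $u=u_>+u_<$ according to the eigenvalues above and below $\kappa$. Then
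$$\frac d{dt}\big(\|u_>\|_2^2-\|u_<\|_2^2\big)\ge2\kappa\big(\|u_>\|_2^2-\|u_<\|_2^2\big).$$
If $z-z'$ is parallel to $D^{-1/2}v$, this yields
$$e^{\rho(\tau-1)/16}\|u(0)\|_2\le\|u(\tau-1)\|_2\le2N(T^2+B\tau).$$

This bounds the diameter of the sticky points over the cell on every line in that direction. Apply Fubini's theorem and sum over the cells. The sticky set has volume at most $\tau T^{O(N)}e^{-\rho\tau/16}$, which is at most $T^{-3}$ when $C_1$ is large enough.

The flow (1) preserves volume because $W_{ii}=0$, and $z(0)$ has density at most 1. So, except with probability $1/(2T)$, the point $z(j)$ is not sticky for any integer $0\le j\le T+1$. Assume this from now on, together with $\|z(0)\|_\infty\le R$.

### Step 3: the convergence time

We claim that, after any mixed time $t\le T$, the profile moves by more than $\eta$ within time $\tau$. Suppose not, and take $i$ with $x_i(t)\in[\rho,1-\rho]$.

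If a neighbour of $i$ also lies in this interval, then $z(\lceil t\rceil)$ is sticky, a contradiction. Otherwise, all neighbours of $i$ stay within $2\rho$ of pure actions. Since the game is tie-free, $|f_i|\ge1/2$ throughout. Then $x_i$ moves monotonically at speed at least $\rho/8>\eta$, again a contradiction.

Since $\dot\Phi\ge\|\dot x\|_2^2$, Cauchy–Schwarz shows that each such interval of length $\tau$ raises $\Phi$ by at least $\eta^2/\tau$. The range of $\Phi$ is at most $B$. Cover the mixed times in $[0,T]$ greedily by such intervals with disjoint interiors. Their measure is then at most
$$\Gamma=B\tau^2/\eta^2=B^{O(1)}\ln^2T.$$

If no visit to an equilibrium began by time $T$, Step 1 would give $T\le(3B)^{2^N}(R+\Gamma)$. This is false for large $C$. So such a visit begins at some time $t^*\le T$, which proves (b).

### Step 4: fast simulation

Put $\ell(z)=\max(1,\min_i|z_i|)$. During a visit, each logit is monotone with speed at least $1/2$. Therefore
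$$\int_0^{t^*}\frac{dt}{\ell(z(t))}\le J:=\Gamma+O(2^NN\ln T)=(2^NB)^{O(1)}.\tag{11}$$

For real $y$, the function $\sigma$ is holomorphic and bounded by 2 on the complex disc about $y$ of radius $\max(1,|y|)/2$. Indeed, if $|y|\le2$ the imaginary parts in this disc have size at most 1, and otherwise the real parts have size at least 1.

Fix a real point $\hat z$ and write $\ell=\ell(\hat z)$. The vector field is bounded by $2B$ on the complex sup-norm ball of radius $\ell/2$ about $\hat z$. Hence the solution through $\hat z$ is holomorphic for $|t|<\ell/(4B)$, with displacement at most $\ell/2$. By Cauchy's estimate, the vector field is $(8B/\ell)$-Lipschitz on the ball of radius $\ell/4$.

From the current numerical point $\hat z$, the algorithm advances by time $\ell/(16B)$ using the Taylor polynomial of order $p$. Suppose the current error is at most $1/16$. Then:

* the truncation error is at most $\ell4^{-p}$;
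* the existing error grows by a factor of at most $e^{1/2}<2$;
* a step ending by $t^*$ uses at least $1/(32B)$ of the integral (11).

So $t^*$ is passed within $32BJ+1$ steps. Taylor order and bits of accuracy $O(BJ+\ln T)$, also for the sampled starting point, keep the error below $1/16$ throughout. The Taylor coefficients follow by power-series arithmetic from the polynomial system $\dot z=f(x)$, $\dot x_i=x_i(1-x_i)f_i(x)$. This takes time polynomial in $N$, the order, the accuracy and $\ln T$.

The algorithm stops when $\min_i|\hat z_i|\ge\lceil\ln4B\rceil$ and the signs of $\hat z$ form an equilibrium $s$. It aborts if it exceeds its time budget. When the test succeeds, the true point lies in $U_s$, so $s$ is its limit. The test succeeds at the latest on the first step past $t^*$. This proves (c). ∎

## 8. Scope

The unconditional lower bounds concern deterministic algorithms. Ruling out randomized polynomial time requires the assumption $\mathrm{BPP}\ne\mathrm{EXP}$. The upper bound is randomized. If promise-BPP equals promise-P, padding makes it deterministic, and distinguishing volume at least $2/3$ from volume at most $1/3$ is then EXP-complete for tie-free games of the form (1).

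The hard games have payoffs written in binary and rely on exact cancellations. The results tolerate random initial conditions, but they say nothing about randomly perturbed or polynomially bounded payoffs.

**Source.** [PP] I. Panageas and G. Piliouras, *Average Case Performance of Replicator Dynamics in Potential Games via Computing Regions of Attraction*, arXiv:1403.3885; EC 2016.
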